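\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\title{Infinite torsion in the integral Chow ring of $\mathcal A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

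\begin{document}

\begin{abstract}
Over any algebraically closed field of characteristic zero, we show that the integral Chow ring of
$\mathcal A_g$, the moduli stack of principally polarized abelian varieties, is not finitely generated
for any $g\geq10$. More precisely, for every $i\geq10g-40$ the group $\CH^i(\mathcal A_g)$ has
infinitely many elements of order three and is infinite modulo three. Over $\C$, the torsion stays
infinite in the Griffiths group. Our classes are supported on a locus of abelian varieties with an
action of $(\Z/3)^2$, which we relate to the cube of the Fermat cubic.
\end{abstract}

\maketitle

\section{Introduction}

Integral Chow rings of quotient stacks were defined by Totaro \cite{Totaro99} and by Edidin and
Graham \cite{EG98}, and much work has since gone into presenting them for moduli stacks such as
$\mathcal M_2$ \cite{Vistoli} and $\overline{\mathcal M}_2$ \cite{Larson}. For $\mathcal A_g$,
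presentations are known when $g\leq3$. The case $g=3$ is due to Bishop \cite{Bishop}, who found
six generators and 16 relations. In higher genus, attention has centered on particular classes,
such as the torsion class $\lambda_g$ \cite{EvdG} and the classes of product loci \cite{COP}.
One would like to know whether a finite description, at least of the torsion, exists for every $g$.

Over $\C$ there is a familiar obstruction to finite generation. A holomorphic form of positive degree
on a smooth compactification makes the Chow ring uncountable, and \cite{CPT} finds such a form for
$g=7$. This argument needs transcendental parameters, and the new classes that it produces are
divisible. It gives no information over $\Qbar$ or modulo a prime, and it does not produce torsion.

In this paper we show that the torsion is infinite, already over $\Qbar$, as soon as $g\geq10$.

\subsection{Main results}

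\begin{maintheorem}\label{main}
Let $k$ be an algebraically closed field of characteristic zero, let $g\geq10$, and let
$i\geq10g-40$. Then $\CH^i(\mathcal A_{g,k})$ contains a subgroup which is killed by a power of $3$
and has infinite image in $\CH^i(\mathcal A_{g,k})/3$. In particular, both
$$
\CH^i(\mathcal A_{g,k})[3]\qquad\text{and}\qquad\CH^i(\mathcal A_{g,k})/3
$$
are infinite, and the ring $\CH(\mathcal A_{g,k})$ is not finitely generated.
\end{maintheorem}

The bound on $i$ is linear in $g$, while the dimension of $\mathcal A_g$ is quadratic. For large $g$
the theorem therefore covers most degrees below the dimension, as well as all degrees above it.

Recall that the Griffiths group consists of the classes which vanish in integral cohomology, taken
modulo algebraic equivalence.

\begin{maintheorem}\label{griffiths}
Over $\C$, for $g\geq10$ and $i\geq10g-40$, the Griffiths group of codimension $i$ cycles on
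$\mathcal A_g$ has infinitely many elements of order three.
\end{maintheorem}

We do not decide whether the torsion is finite in each degree when $4\leq g\leq9$, and we prove
nothing at primes other than three.

\subsection{Outline of the proof}
Let $E$ be the elliptic curve with $j$-invariant zero, and put
$$
X=E^3,\qquad G=\{(\zeta_1,\zeta_2,\zeta_3)\in\mu_6^3:\zeta_1\zeta_2\zeta_3=1\},\qquad
\Nm=\sum_{\gamma\in G}\gamma^*.
$$
The group $G$ has order 36 and preserves the holomorphic three-form on $X$.

\textit{Step 1} (Section \ref{fixed section}).
Along a locus with automorphism group containing $(\Z/p)^s$, the Euler class of the normal bundle
is not a zero-divisor modulo $p$. We use this to push infinitely many classes from such a locus into
the ambient stack (Theorem \ref{criterion}). This use of Euler classes comes from the work of Quillen
\cite{Quillen} and Duflot \cite{Duflot} on equivariant cohomology; see \cite{Totaro14} for Chow rings.

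\textit{Step 2} (Section \ref{lattice section}).
We build a three-dimensional family of principally polarized abelian tenfolds with an action of
$(\Z/3)^2$. The gluing along three-torsion is chosen so that the moduli stack of the family dominates
$X/G$ (Proposition \ref{fixed locus}). The map has to exist on the stack itself. Any amount of added
level structure would be lost in the pushforward to $\mathcal A_g$.

\textit{Step 3} (Sections \ref{coniveau section}--\ref{cycles section}).
Schoen \cite{Schoen02} proved that $\CH^2(X)/\ell$ is infinite for primes $\ell\equiv1\bmod3$, and
Scavia \cite{Scavia} did so for all $\ell>5$. We need a $G$-invariant version at $\ell=3$
(Theorem \ref{infinite}). We follow Schoen's strategy, which combines complex multiplication cycles
\cite{Schoen86}, their supersingular reductions \cite{Schoen99}, and the non-divisibility argument of
Bloch and Esnault \cite{BE}. As in \cite{Totaro16}, we work modulo all powers of the prime at once.
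An explicit symbol (Lemma \ref{symbol}) takes the place of the ordinary reduction used in \cite{BE}.

\textit{Step 4} (Section \ref{final section}).
We apply the criterion of Step 1 to the locus of Step 2.

\subsection{Conventions}
Chow groups are integral, and $\CH_H(F)=\CH([F/H])$. For an abelian group $A$ we write $A/n$ for
$A/nA$. We fix $\Qbar\subseteq\C$ and put
$$
\omega=e^{2\pi i/3},\qquad\theta=\omega-\omega^2=\sqrt{-3},\qquad\mathcal O=\Z[\omega].
$$
We identify \'etale cohomology over $\Qbar$ with singular cohomology. Coefficients $\Z/n$ are only used
over fields containing $e^{2\pi i/n}$, so we omit Tate twists. No computer calculations are needed.

\section{Background}

\subsection{Chow groups modulo $n$}

\begin{lemma}[cf.\ \cite{Lecomte}]\label{rigidity}
Let $k\subseteq k'$ be algebraically closed fields of characteristic zero, and let $U$ be a smooth
quotient stack over $k$. Then $\CH(U)\rightarrow\CH(U_{k'})$ is injective, and it is an isomorphism
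modulo every $n\geq1$.
\end{lemma}

\begin{proof}
By equivariant approximation we may assume that $U$ is a variety. Cycles and rational equivalences
over $k'$ spread out over a smooth connected $k$-variety. Specializing at a $k$-point proves
injectivity, both integrally and modulo $n$. A cycle is algebraically equivalent to its specialization,
and algebraically trivial classes form a divisible group. This gives surjectivity modulo $n$.
\end{proof}

\begin{lemma}\label{open subsets}
Let $P$ be a smooth projective complex threefold and $U\subseteq P$ a dense open subset. Then
$\CH^2(P)/n\rightarrow\CH^2(U)/n$ has finite kernel.
\end{lemma}

\begin{proof}
By excision and resolution, the kernel is generated by finitely many curves together with the images
of the Picard groups of finitely many smooth projective surfaces. These Picard groups are finite
modulo $n$.
\end{proof}

\subsection{Supersingular points}
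For $n\geq3$, let $Y(n)$ be the modular curve with full level $n$ structure and fixed Weil pairing,
and let $X(n)$ be its compactification. Let $q\equiv-1\bmod n$ be an odd prime. Every supersingular
elliptic curve in characteristic $q$ has a model over $\F_{q^2}$ with Frobenius $-q$. Its
$n$-torsion points and its endomorphisms are then defined over $\F_{q^2}$. So all supersingular
points of $Y(n)$ are $\F_{q^2}$-rational.

\begin{theorem}[Ihara \cite{Ihara}]\label{Ihara}
A connected finite \'etale cover of $X(n)_{\F_{q^2}}$ in which every supersingular point splits
completely has degree one.
\end{theorem}

We write $\Z_{q^2}$ for the ring of Witt vectors of $\F_{q^2}$.

\begin{lemma}\label{lifting}
Let $x_0\in Y(n)(\F_{q^2})$ be a supersingular point, with elliptic curve $E_0$. The group $\End(E_0)$
is generated by endomorphisms $\varphi\notin\Z$ such that $(x_0,\varphi)$ lifts to $\Z_{q^2}$.
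\end{lemma}

\begin{proof}
The action on the tangent space is a surjection $\End(E_0)\rightarrow\F_{q^2}$. The $\varphi$ with image
outside $\F_q$ form the complement of a proper subgroup, so they generate. Such a $\varphi$ has distinct
eigenvalues on $H^1_{\mathrm{dR}}(E_0)$. Hence the Hodge line lifts to an eigenline of $\varphi$ in
crystalline cohomology over $\Z_{q^2}$. By Serre--Tate and Grothendieck--Messing theory, this line
defines a lift of $(E_0,\varphi)$. The level structure lifts because $q\nmid n$.
\end{proof}

\section{Pushing forward from a fixed locus}\label{fixed section}

In this section we work over an algebraically closed field of characteristic zero, and $p$ is any prime.

\begin{definition}\label{setup}
Let a finite group $\Pi$ act on a smooth quasi-projective variety $Z$, and let $V\subseteq\Pi$ be an
elementary abelian $p$-group. Let $F$ be a connected component of $Z^V$, of codimension $c$, and let
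$N\subseteq\Pi$ be its stabilizer. We assume that $V$ is normal in $N$. Let $H$ be the centralizer of
$V$ in $N$, and put
$$
\Sigma=N/H,\qquad F^\circ=F\setminus\bigcup_{\pi\notin N}\pi F,\qquad R=\CH_H(F^\circ)/p.
$$
The set $F^\circ$ is open and dense in $F$, and $\Sigma$ acts on the graded ring $R$.
\end{definition}

\begin{lemma}\label{euler}
Let $\mathcal E$ be an $H$-equivariant vector bundle on $F^\circ$ with $\mathcal E^V=0$. Then its top
Chern class $e(\mathcal E)$ is not a zero-divisor in $R$.
\end{lemma}

\begin{proof}
The group $V$ is central in $H$ and acts trivially on $F^\circ$. So multiplication
$H\times V\rightarrow H$ induces a ring homomorphism
$$
\mu^*:R\rightarrow\CH_{H\times V}(F^\circ)/p=R\otimes\F_p[u_1,\dots,u_s],
$$
where the $u_j$ are the Chern classes of a basis of the characters of $V$. It is injective, since setting
$u_j=0$ gives a left inverse. Decompose $\mathcal E=\bigoplus\mathcal E_\chi$ under $V$. Then
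$\mu^*e(\mathcal E)=\prod e(\mathcal E_\chi\otimes\chi)$. Its part of highest degree in the $u_j$ is
$\prod c_1(\chi)^{\operatorname{rk}\mathcal E_\chi}$, a nonzero polynomial with coefficients in $\F_p$.
Hence $\mu^*e(\mathcal E)$ is not a zero-divisor, and neither is $e(\mathcal E)$.
\end{proof}

\begin{theorem}\label{criterion}
In the situation of Definition \ref{setup}, suppose that:
\begin{enumerate}[label=(\alph*)]
\item the group $R^m=\CH^m_H(F^\circ)/p$ is infinite;
\item there is an $H$-equivariant line bundle $\mathcal L$ on $F$ on which $V$ acts by a character
with trivial stabilizer in $\Sigma$;
\item there is an $N$-equivariant line bundle $\mathcal T$ on $F$ on which $V$ acts nontrivially,
and $c_1(\mathcal T)\in\CH^1_H(F)$ is torsion.
\end{enumerate}
Then for every $i\geq c+m+|\Sigma|$, the group $\CH^i([Z/\Pi])$ has a subgroup which is killed by a
power of $p$ and has infinite image modulo $p$.
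\end{theorem}

\begin{proof}
Let $\iota:[F/H]\rightarrow[Z/\Pi]$ be the natural map, which is finite and representable. Remove from
$Z$ the points lying on two distinct translates of $F$. Over what remains, $\iota$ is the $\Sigma$-torsor
$[F^\circ/H]\rightarrow[F^\circ/N]$ followed by a closed immersion. The self-intersection formula gives
\begin{equation}\label{push pull}
\iota^*\iota_*x=e\cdot\sum_{\sigma\in\Sigma}\sigma x\quad\text{in }R
\qquad(x\in\CH_H(F)),
\end{equation}
where $e$ is the top Chern class of the normal bundle of $F$. This bundle has no $V$-invariants,
because $F$ is a component of $Z^V$.

Put $y=c_1(\mathcal L)$ and $t=c_1(\mathcal T)$. Replacing $\mathcal T$ by a power prime to $p$, we may
assume that $t$ is killed by a power of $p$. The class $t$ is $\Sigma$-invariant. By Lemma \ref{euler},
none of $e$, $t$, and $\sigma y-\sigma'y$ for $\sigma\neq\sigma'$ is a zero-divisor in $R$.

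For $0\leq j<|\Sigma|$, define
$$
\Phi_j:\CH^m_H(F)\rightarrow\CH^i([Z/\Pi]),\qquad x\mapsto\iota_*\left(t^{\,i-c-m-j}y^jx\right).
$$
The exponent of $t$ is positive, so the image of $\Phi_j$ is killed by a power of $p$. Suppose that
$\Phi_j(x)$ vanishes modulo $p$ for every $j$. Applying \eqref{push pull} and cancelling $e$ and $t$,
we find
$$
\sum_{\sigma\in\Sigma}(\sigma y)^j\,\sigma x=0\quad\text{in }R\qquad(0\leq j<|\Sigma|).
$$
The Vandermonde determinant of the $\sigma y$ is not a zero-divisor, so $x=0$ in $R$. Since
$\CH^m_H(F)$ surjects onto the infinite group $R^m$, some $\Phi_j$ has infinite image modulo $p$.
\end{proof}

\section{A threefold in $\mathcal A_{10}$}\label{lattice section}

We now work over $\C$. We first define a lattice and compute its automorphisms. We then use the
answer to map the corresponding moduli stack to $X/G$.

\subsection{The lattice}

\begin{definition}
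Let $I_1,I_2,I_3$ be copies of $\mathcal O^2$ with the Hermitian form $|a|^2-|b|^2$, and let
$I_4=\mathcal O^4$ with the standard positive form. Let $I$ be their orthogonal sum, with Hermitian
form $h$. The alternating form $\psi=(h-\overline h)/\theta$ is unimodular on $I$. We have
$$
I/3I=\F_3^{10}\oplus\theta\,\F_3^{10},
$$
and $h$ restricts to a nondegenerate symmetric form $B$ on $\F_3^{10}$. Put
$$
\ell_1=x+y+z,\quad\ell_2=x-y-z,\quad\ell_3=-x+y-z,\quad\ell_4=-x-y+z,
$$
and let
$$
C=\{(x,y;\ y,z;\ z,x;\ \ell_1,\ell_2,\ell_3,\ell_4):x,y,z\in\F_3\}\subseteq\F_3^{10}.
$$
We define $\Lambda\subseteq I$ to be the inverse image of $C\oplus\theta C^\perp$.
\end{definition}

Modulo 3 we have $\psi(a+\theta a',b+\theta b')=2B(a',b)-2B(a,b')$. So $C\oplus\theta C^\perp$ is
Lagrangian, and $\psi/3$ is a unimodular alternating form on the $\Z$-lattice $\Lambda$.

A unitary automorphism of $I$ which is the identity modulo $\theta$ has the form $1+\theta S$ modulo 3,
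where $S$ is a $B$-symmetric matrix over $\F_3$. It preserves $\Lambda$ if and only if
$SC\subseteq C^\perp$, that is, if and only if
\begin{equation}\label{gluing condition}
B(Sv,v)=0\quad\text{for all }v\in C.
\end{equation}

\begin{lemma}\label{V lemma}
Let $V$ be the group of those automorphisms
$\left(\omega^{s_1},\omega^{s_2},\omega^{s_3},\diag(\omega^{t_1},\dots,\omega^{t_4})\right)$ of $I$ which
preserve $\Lambda$. Then $V\cong(\Z/3)^2$, and $(s,t)\in V$ acts on $I_1,I_2,I_3,I_4$ by the scalars
$$
\chi_1=\omega^s,\qquad\chi_2=\omega^{s-t},\qquad\chi_3=\omega^{s+t},\qquad\chi_4=\omega^t.
$$
\end{lemma}

\begin{proof}
Since $\omega\equiv1-\theta\bmod3$, condition \eqref{gluing condition} reads
$$
s_1(x^2-y^2)+s_2(y^2-z^2)+s_3(z^2-x^2)+\sum_jt_j\ell_j^2=0.
$$
The coefficients of $xy$, $xz$, $yz$ vanish exactly when the $t_j$ have a common value $t$. The last sum
is then $t(x^2+y^2+z^2)$, and the remaining conditions are $s_2=s_1-t$ and $s_3=s_1+t$.
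\end{proof}

Let $\Gamma$ be the centralizer of $V$ in $\Sp(\Lambda)$, and let $\mathrm U$ be the unitary group of
$I_1$. The isometries of $x^2-y^2$ over $\F_3$ are diagonal, so the off-diagonal entries of every element
of $\mathrm U$ are divisible by $\theta$. We therefore have a homomorphism
$$
\kappa:\mathrm U\rightarrow(\mathcal O/3)^\times=\mu_6,\qquad\gamma\mapsto\gamma_{11}/\gamma_{22}.
$$

\begin{proposition}\label{Gamma}
Every $\gamma\in\Gamma$ has the form $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$, where
$\gamma_1,\gamma_2,\gamma_3\in\mathrm U$ and $\gamma_4$ is a monomial matrix, and
$$
\kappa(\gamma_1)\kappa(\gamma_2)\kappa(\gamma_3)=1.
$$
If $\gamma$ has odd order, then $\gamma_4$ is diagonal with entries in $\mu_3$.
\end{proposition}

\begin{proof}
The characters $\chi_j^{\pm1}$ are all distinct. So $\gamma$ preserves each $I_j\otimes\Q$ and is unitary
on it. It also preserves the projection of $\Lambda$ to $I_j$, which is an $\mathcal O$-module containing
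$3I_j$.

For $j\leq3$ this projection is $I_j$, because $C$ surjects onto $I_j/\theta$. The image of $C$ in
$I_4/\theta$ is the hyperplane where the coordinates sum to zero. Also $C^\perp$ surjects onto
$I_4/\theta$, since no nonzero vector of $C$ is supported on the last four coordinates. The projection
to $I_4$ is thus $\{v:\sum v_j\equiv0\bmod\theta\}$, whose Hermitian dual is
$$
I_4+\mathcal O\cdot\theta^{-1}(1,1,1,1).
$$
The vectors of this dual which lie outside $I_4$ have norm at least $4/3$. Hence $\gamma_4$ permutes the
norm one vectors of $I_4$, and so it is monomial. In particular $\gamma$ preserves $I$.

Now $\gamma$ acts on $C\subseteq I/\theta$ and preserves the kernels of the projections to $I_1/\theta$,
$I_2/\theta$, $I_3/\theta$. These are the three coordinate axes, so the action is
$(x,y,z)\mapsto(\epsilon_1x,\epsilon_2y,\epsilon_3z)$ for some signs $\epsilon_j$. If all signs are $+1$,
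then $\gamma\equiv1\bmod\theta$, because no two of the $\ell_j$ are proportional. In that case $\gamma_4$
is diagonal with entries in $\mu_3$. This proves the last assertion.

Each choice of signs permutes the eight forms $\pm\ell_j$. It is therefore realized by the element of
$\Gamma$ which acts by $\diag(\epsilon_1,\epsilon_2)$, $\diag(\epsilon_2,\epsilon_3)$,
$\diag(\epsilon_3,\epsilon_1)$ and a signed permutation of $I_4$. The product formula holds for this
element. So we may assume that $\gamma_j\equiv1+\theta S^{(j)}\bmod3$, with $S^{(4)}$ diagonal.

Add up the coefficients of $x^2$, $y^2$ and $z^2$ in \eqref{gluing condition}. Each $\ell_j^2$ contributes
$3=0$, and we obtain
$$
\sum_{j=1}^3\left(S^{(j)}_{11}-S^{(j)}_{22}\right)=0.
$$
Since $\kappa(\gamma_j)=1+\theta\bigl(S^{(j)}_{11}-S^{(j)}_{22}\bigr)$, this is the product formula.
\end{proof}

\subsection{The Fermat cubic}
Let $\mathbb B$ be the unit disc, viewed as the set of negative lines $\C\cdot(w,1)$ in
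$I_1\otimes\mathbb R$. We let $\zeta\in\mu_6$ act on $E$ by the automorphism with derivative $\zeta$ at
the origin.

\begin{lemma}\label{Fermat}
Let $\mathrm{SU}\subseteq\mathrm U$ be the subgroup of determinant one, and let
$\mathrm U_0=\mathrm{SU}\cap\ker\kappa$. Then $\mathrm U_0\backslash\mathbb B$ is a dense open subset of
$E$, and each $\gamma\in\mathrm U$ acts on it as $\kappa(\gamma)$.
\end{lemma}

\begin{proof}
The elements of $\mathrm{SU}$ are the matrices
$\left(\begin{smallmatrix}a&b\\ \overline b&\overline a\end{smallmatrix}\right)$ with $|a|^2-|b|^2=1$.
The maps $v\mapsto av+b\overline v$, for $a,b\in\mathcal O$, are exactly the $\Z$-linear endomorphisms of
$\mathcal O$ preserving the index three subgroup $\theta\mathcal O$. Hence $\mathrm{SU}\cong\Gamma_0(3)$.
The curve $\mathrm{SU}\backslash\mathbb B$ thus has genus zero, two cusps, and a single elliptic point, of
order three.

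On $\mathrm{SU}$ the character $\kappa=a/\overline a$ takes values in $\mu_3$. It is nontrivial on
$\diag(\omega,\overline\omega)$, which fixes $w=0$. It is also nontrivial on the parabolic elements with
$a=1+\theta$ and $b=\mp\theta$, which fix the vectors $(1,\pm1)$. These vectors represent different cusps,
since $\mathrm{SU}$ acts by $\pm1$ modulo $\theta$. So $\mathrm U_0\backslash\mathbb B$ compactifies to a
cyclic triple cover of $\mathbb P^1$ branched at three points. This is $E$, and we take the image of $w=0$
as its origin.

The function $w$ is a local coordinate at the origin, and a diagonal matrix $\gamma$ acts by
$w\mapsto\kappa(\gamma)w$. The lemma follows, because $\mathrm U$ is generated by its normal subgroup
$\mathrm U_0$ and the diagonal matrices.
\end{proof}

\subsection{The fixed locus}
Fix $g\geq10$. Let $\Lambda_g=\Lambda\oplus\Z^{2g-20}$, with the standard symplectic form and the trivial
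action of $V$ on the second summand. We view the Siegel space $\mathbb H_g$ as the set of complex structures
on $\Lambda_g\otimes\mathbb R$ which are polarized by the symplectic form.

A $V$-invariant point $J\in\mathbb H_g$ preserves the five isotypic blocks and is $\C$-linear on each
$I_j\otimes\mathbb R$. There it equals $i$ on a positive subspace and $-i$ on the orthogonal complement,
which is negative. Hence
$$
\mathcal D:=\mathbb H_g^V=\mathbb B^3\times\mathbb H_{g-10}.
$$

\begin{lemma}\label{normal}
The stabilizer of $\mathcal D$ in $\Sp(\Lambda_g)$ normalizes $V$.
\end{lemma}

\begin{proof}
It suffices to show that an element $\gamma$ of odd order which fixes every point of $\mathcal D$ lies in
$V$. Such a $\gamma$ commutes with every $J\in\mathcal D$, and so with the differences obtained by varying
one factor of $\mathcal D$. The images of these differences span the corresponding block. So $\gamma$
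preserves all blocks other than $I_4\otimes\mathbb R$, and by orthogonality it preserves that one too.

On $\Z^{2g-20}$ it acts by $\pm1$, hence by $1$. On $I_4\otimes\mathbb R$ it commutes with $J=i$. For
$j\leq3$, the commutant of all the $J$ in $\End_{\mathbb R}(I_j\otimes\mathbb R)$ is $\C\oplus\C\tau$, where
$\tau(a,b)=(\overline b,\overline a)$. The symplectic elements of this algebra are $\lambda$ and
$\lambda\tau$ with $|\lambda|=1$, and $\lambda\tau$ has order two. So $\gamma$ acts on $I_j\otimes\Q$ by a
scalar, which must lie in $\mu_3$. Thus $\gamma\in\Gamma$, and Proposition \ref{Gamma} and Lemma
\ref{V lemma} give $\gamma\in V$.
\end{proof}

Write $\mathcal A_g=[Z/\Pi]$, where $Z$ is the moduli space with symplectic level four structure and
$\Pi=\Sp(\Lambda_g/4)$. Finite subgroups of $\Sp(\Lambda_g)$ inject into $\Pi$. So we may regard $V$ as a
subgroup of $\Pi$, and the inverse image of $Z^V$ in $\mathbb H_g$ is the disjoint union of the fixed sets
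of the lifts of $V$. The image $F$ of $\mathcal D$ is therefore a connected component of $Z^V$. Its
stabilizer $N$ is the image of the stabilizer of $\mathcal D$, so Lemma \ref{normal} puts us in the situation
of Definition \ref{setup}, with $p=3$.

\begin{proposition}\label{fixed locus}
The component $F$ has codimension $10g-48$, and there is a dominant $H$-invariant morphism
$F\rightarrow X/G$. Moreover $|\Sigma|\leq6$, and conditions (b) and (c) of Theorem \ref{criterion} hold.
\end{proposition}

\begin{proof}
The codimension is $\binom{g+1}2-3-\binom{g-9}2=10g-48$.

An element of the stabilizer of $\mathcal D$ centralizes $V$ if and only if its image in $\Pi$ does.
Therefore
$$
F/H=(\Gamma\backslash\mathbb B^3)\times(\Sp_{2g-20}(\Z)\backslash\mathbb H_{g-10}).
$$
By Proposition \ref{Gamma} and Lemma \ref{Fermat}, the group $\Gamma$ acts on
$(\mathrm U_0\backslash\mathbb B)^3\subseteq X$ through $G$. This gives the dominant map to $X/G$. It is
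algebraic by Borel's theorem \cite{Borel}, applied after passing to torsion-free subgroups of finite index.

Let $\mathbb E$ be the Hodge bundle on $F$. The nontrivial characters of $V$ occurring in $\mathbb E$ are
$\chi_1^{\pm1},\chi_2^{\pm1},\chi_3^{\pm1}$, each once, and one character $\chi\in\{\chi_4^{\pm1}\}$, four
times. Since $\mathbb E$ is $N$-equivariant, the group $\Sigma\subseteq\GL_2(\F_3)$ fixes $\chi$. Hence
$|\Sigma|\leq6$. As $\chi$ and $\chi_1$ generate the character group, $\chi_1$ has trivial stabilizer in
$\Sigma$. So $\mathcal L=\mathbb E_{\chi_1}$ satisfies (b).

Finally, take $\mathcal T=\det\mathbb E_\chi$. It is $N$-equivariant, and $V$ acts on it by $\chi^4=\chi$.
The bundle $\mathbb E_\chi$ is the Hodge bundle of the abelian subscheme with homology $\Lambda\cap I_4$.
This subscheme has constant periods, so it becomes constant on a finite \'etale cover of $F$. Then
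$\mathcal T$ is trivial on a finite \'etale cover of $[F/H]$, and the degree of that cover kills
$c_1(\mathcal T)$.
\end{proof}

\section{The cohomology of $E^3$ at the generic point}\label{coniveau section}

In this section $X$ is taken over $\Qbar$. Put
$$
\mathcal N=\ker\left(H^3(X,\Q_3/\Z_3)\rightarrow H^3(\Qbar(X),\Q_3/\Z_3)\right).
$$
By the norm residue theorem \cite{Voevodsky}, the target is $K_3^M(\Qbar(X))\otimes\Q_3/\Z_3$, where
$K^M$ denotes Milnor $K$-theory. We detect a symbol by its logarithmic derivative, in the spirit of Bloch
and Kato \cite{BK}.

\begin{lemma}\label{symbol}
We have $\mathcal N\neq H^3(X,\Q_3/\Z_3)$.
\end{lemma}

\begin{proof}
Write $E$ as $v^2=u^3+1$, and choose $\rho,\eta\in\Qbar$ with $\rho^3=2$ and $\eta^2=\theta$. The identity
$$
u^3+1+3(1+\rho u)^2=(u+\rho^2)^3
$$
shows that the divisor of $f=v/\theta+1+\rho u$ is divisible by 3. So $f$ defines a class in
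$H^1(E,\Z/3)$. If $f_1,f_2,f_3$ are its pullbacks to $X$, then $\{f_1,f_2,f_3\}\otimes\frac13$ is the
restriction of a class in $H^3(X,\Q_3/\Z_3)$. We will show that it is nonzero.

Fix a valuation $\nu$ of $\Qbar$ with $\nu(3)=1$. The substitution $u=\theta x-1$, $v=\theta\eta y$ gives
$$
y^2=x^3+\theta x^2-x,\qquad f=(1-\rho)+\eta y+\rho\theta x.
$$
This model has good reduction, and $1-\rho$ is a unit because $\rho$ reduces to $-1$. The invariant
derivation $D$ with $Dx=2y$ satisfies
$$
Df=\eta(3x^2+2\theta x-1)+2\rho\theta y.
$$

Let $A\subseteq\Qbar(X)$ be the local ring at the generic point of the special fiber of the cube of this
model. Every nonzero function on $X$ is a constant times a unit of $A$. So $A$ is a valuation ring, and its
valuation extends $\nu$. Let $D_1,D_2,D_3$ be the copies of $D$ on the three factors. They preserve $A$ and
kill constants, so $D_i\phi/\phi\in A$ for every nonzero function $\phi$. Hence
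$$
\delta:K_3^M(\Qbar(X))\rightarrow A,\qquad\{\phi_1,\phi_2,\phi_3\}\mapsto\det(D_i\phi_j/\phi_j)
$$
is a homomorphism. Our formulas give $\nu(f_j)=0$ and $\nu(D_jf_j)=\nu(\eta)=1/4$. Thus
$\delta\{f_1,f_2,f_3\}$ has valuation $3/4$, and does not lie in $3A$. Since $A$ is torsion-free,
$\delta\{f_1,f_2,f_3\}\otimes\frac13$ is nonzero in $A\otimes\Q_3/\Z_3$.
\end{proof}

Let $T=H^3(X,\Z)^G$. The only $G$-invariant monomials of degree three in the $dz_j$ and $d\overline z_j$
are $dz_1dz_2dz_3$ and its conjugate. So $T\otimes\C=H^{3,0}\oplus H^{0,3}$, and the automorphism
$(\omega,1,1)$ makes $T$ a free $\mathcal O$-module of rank one.

\begin{proposition}\label{surfaces}
There is an integer $d_0\geq1$ such that
$$
d_0\,a|_S=0\quad\text{in }H^3(S,\Z/3^m)
$$
for every $a\in T$, every $m\geq1$, and every (possibly reducible) surface $S\subseteq X$.
\end{proposition}

\begin{proof}
Let $T'\subseteq H^3(X,\Z)$ be spanned by the products of classes in $H^1$ with divisor classes. Divisors
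span $H^{1,1}(X)$, so $T\oplus T'$ has finite index in $H^3(X,\Z)$. Hence
$(T\oplus T')\otimes\Q_3/\Z_3$ surjects onto $H^3(X,\Q_3/\Z_3)$. The part coming from $T'$ lies in
$\mathcal N$. By Lemma \ref{symbol}, $\mathcal N$ must then meet
$$
T\otimes\Q_3/\Z_3\cong\Q_3(\omega)/\Z_3[\omega]
$$
in a proper $\mathcal O$-submodule. Such a submodule is finite, since $\Z_3[\omega]$ is a discrete
valuation ring. Let $d_1$ be its order and put $d_0=36d_1$.

For $\xi\in\mathcal N$ we have $d_1\Nm\xi=0$. Therefore
$$
d_0\,\xi\cup a=d_1\Nm\xi\cup a=0\quad\text{in }H^6(X,\Q_3/\Z_3).
$$
Classes supported on $S$ lie in $\mathcal N$, so $d_0a|_S$ pairs to zero with all of $H^3_S(X,\Z/3^m)$.
This pairing is perfect by Poincar\'e duality.
\end{proof}

\section{Cycles on $E^3$ modulo powers of three}\label{cycles section}

We now prove the infiniteness statement that we need. The arbitrary factor $d$ will let us pass through
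finite covers in the next section.

\begin{theorem}\label{infinite}
For every integer $d\geq1$, there is an $m\geq1$ such that the group
$$
d\cdot\Nm\left(\CH^2(X_{\Qbar})/3^m\right)
$$
is infinite.
\end{theorem}

\subsection{Integrating over a cycle}
Let $n=3^m$, and let $P$ be a smooth projective threefold over a number field $L$ containing the $n$th
roots of unity. For $z\in\CH^2(P)$ and $\alpha\in H^3(P,\Z/n)$, let
$$
\langle z,\alpha\rangle\in H^1(L,\Z/n)
$$
be the pushforward to $\operatorname{Spec}L$ of $[z]\cup\alpha\in H^7(P,\Z/n)$. This pairing commutes with
field extension and satisfies the projection formula. The next lemma is a form of the argument of \cite{BE}.

\begin{lemma}\label{divisible}
Suppose that $\alpha\in H^3(X_L,\Z/n)$ restricts over $\Qbar$ to the reduction of a class in $T$. If
$z\in\CH^2(X_L)$ becomes divisible by $n$ over $\Qbar$, then $d_0\langle z,\alpha\rangle=0$.
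\end{lemma}

\begin{proof}
Choose a cycle representing $z$. There is a surface $S\subseteq X$ containing its support on which it is
already divisible by $n$ in $\CH_1(S_{\Qbar})$. Adding Galois conjugates, we may take $S$ to be defined over
$L$. The class $[z]\in H^4_S(X_L,\Z/n)$ vanishes over $\Qbar$. So does $d_0\alpha|_S$, by Proposition
\ref{surfaces}. Their product therefore lies in the second step of the Hochschild--Serre filtration of
$H^7(X_L,\Z/n)$. The pushforward to $H^1(L,\Z/n)=H^1(L,H^6(X_{\Qbar},\Z/n))$ kills this step.
\end{proof}

\subsection{The Hesse pencil}
The universal curve over $Y(3)$ is the Hesse pencil $u_0^3+u_1^3+u_2^3=3tu_0u_1u_2$. Let
$\pi:W\rightarrow Y(3)$ be its fiber product with itself, and let $\overline W$ be a smooth projective
compactification of $W$. The relation between $W$ and $X$ was discovered by Schoen \cite{Schoen86}. We
include a proof in the direction that we use.

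\begin{lemma}\label{Hesse}
There is a dominant rational map $W\dashrightarrow X/G$ over $\Qbar$.
\end{lemma}

\begin{proof}
Put $R_j=u_j^3/(u_0u_1u_2)$, and define $R'_j$ in the same way on the second factor. These functions map $W$
dominantly to the irreducible threefold
$$
W'=\left\{(R,R')\in\mathbb G_m^6:R_0R_1R_2=R'_0R'_1R'_2=1,\ \ R_0+R_1+R_2=R'_0+R'_1+R'_2\right\}.
$$
It suffices to show that $W'$ is birational to $X/(G\cap\mu_3^3)$. Writing $E$ as $s^3=x^3-1$, this quotient
is birational to $s^3=\prod_{i\in\Z/3}(x_i^3-1)$. Set
$$
R_j=\frac1s\prod_i(x_i-\omega^{j+i}),\qquad R'_j=\frac1s\prod_i(x_i-\omega^{j-i}).
$$
Both triples have product one. Also $s\sum_j(R_j-R'_j)=\det(x_i-\omega^j)$, which is zero because the matrix
has rank at most two. So we have a rational map to $W'$. Expanding,
$$
sR_j=x_0x_1x_2-1-\omega^j\sum_i\omega^ix_{i+1}x_{i+2}+\omega^{2j}\sum_i\omega^{-i}x_i,
$$
and $sR'_j$ is obtained by exchanging $\omega^i$ and $\omega^{-i}$. Hence all the functions
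$(x_i-x_{i+1})/s$ and $x_{i+2}(x_i-x_{i+1})/s$ are linear combinations of the $R_j$ and $R'_j$. They
determine the $x_i$ and $s$ rationally, so the map is birational.
\end{proof}

By Lemma \ref{Hesse}, we can choose a smooth projective threefold over $\Qbar$ with generically finite
surjections $f_1$ to $\overline W$ and $f_2$ to $X$ which are compatible with the maps to $X/G$. Put
$\Psi=f_{1*}f_2^*$.

Let $M$ be the stalk of $R^2\pi_*\Z$, a representation of $\pi_1(Y(3))=\Gamma(3)$. The curve $Y(3)$ is affine
and $R^3\pi_*\Z$ has no nonzero global sections. So the Leray spectral sequence gives
$$
H^3(W,\Z)=H^1(\Gamma(3),M).
$$

\begin{lemma}\label{cocycle}
There is an $a\in T$ such that $b=\Psi(a)|_W\in H^1(\Gamma(3),M)$ has infinite order and vanishes on the
stabilizer of every cusp.
\end{lemma}

\begin{proof}
The three-form $\Omega$ on $X$ is $G$-invariant, so $f_2^*\Omega=f_1^*\Omega'$ for a rational form $\Omega'$
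on $\overline W$. Thus $\Psi(\Omega)=\deg(f_1)\Omega'\neq0$. For any nonzero $a\in T$, the class $\Psi(a)$
then has a nonzero component of type $(3,0)$. The kernel of $H^3(\overline W,\Q)\rightarrow H^3(W,\Q)$ has no
such component, so $b$ has infinite order.

The class $b$ lies in the weight three part of $H^1(Y(3),R^2\pi_*\Q)$. This part is the parabolic cohomology,
that is, the kernel of restriction to the cusps \cite{Zucker}. We conclude by replacing $a$ with a multiple.
\end{proof}

\subsection{Complex multiplication cycles}

\begin{proof}[Proof of Theorem \ref{infinite}]
Suppose that, for some $d$, the group in the theorem is finite for every $m$. Take $a$ and $b$ as in Lemma
\ref{cocycle}, represent $b$ by a cocycle, and put $d'=36dd_0$. We claim that
\begin{equation}\label{continuity}
d'\,b(\gamma)\in3^mM\qquad\text{for all }m\geq1\text{ and all }\gamma\in\Gamma(3^m).
\end{equation}
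Granting this, $b$ extends to a continuous cocycle on the closure of $\Gamma(3)$ in $\SL_2(\Z_3)$, which is an
open subgroup. The continuous $H^1$ of that group with values in $M\otimes\Q_3$ injects into
$H^1(\mathfrak{sl}_2,M\otimes\Q_3)=0$ \cite[V.2.4.10]{Lazard}. So $b$ is torsion, a contradiction.

It remains to prove \eqref{continuity}. Fix $n=3^m$. Choose a number field $K$ containing the $n$th roots of
unity over which all of our varieties and maps are defined. After enlarging $K$, we may assume the following:
\begin{itemize}
\item the reduction of $a$ comes from a $G$-invariant class $\alpha\in H^3(X_K,\Z/n)$;
\item the elements of $d\cdot\Nm(\CH^2(X_{\Qbar})/n)$ are represented by cycles $z_1,\dots,z_r$ over $K$,
and $\langle z_j,\alpha\rangle=0$ for all $j$;
\item $K$ is Galois over $\Q$.
\end{itemize}
Let $L/K$ be any finite extension and let $z\in\CH^2(X_L)$. For some $j$, the class $d\Nm z-z_j$ is divisible
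by $n$ over $\Qbar$. Lemma \ref{divisible} gives
$$
d'\langle z,\alpha\rangle=d_0\langle d\Nm z-z_j,\alpha\rangle=0.
$$
Put $\alpha'=d'\Psi(\alpha)$. By the projection formula,
\begin{equation}\label{vanishing}
\langle z,\alpha'\rangle=0\qquad\text{for every finite }L/K\text{ and every }z\in\CH^2(\overline W_L).
\end{equation}

The restriction of $\alpha'$ to $W_K$ vanishes on the geometric fibers of $\pi$, as $\Psi(a)$ does. So it
defines a class in $H^1(Y(3)_K,R^2\pi_*\Z/n)$. This sheaf becomes constant on $Y(n)_K$, and pulling back gives
an $M/n$-torsor
$$
\beta\in H^1(Y(n)_K,M/n).
$$
Its geometric monodromy is the homomorphism $\Gamma(n)\rightarrow M/n$ induced by $d'b$. Thus
\eqref{continuity} says that $\beta$ is geometrically trivial.

Let $x\in Y(n)(L)$, and let $z$ be a divisor over $L$ on the fiber $W_x$. The class $\alpha'|_{W_x}$ lies in
the first step of the Hochschild--Serre filtration, and its image in $H^1(L,M/n)$ is $x^*\beta$. Regarding $z$
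as a one-cycle on $\overline W_L$, we can therefore rewrite \eqref{vanishing} as
\begin{equation}\label{orthogonality}
(x^*\beta)\cdot[z]=0\quad\text{in }H^1(L,\Z/n),
\end{equation}
where the dot is the intersection form on $M/n$.

By Lemma \ref{cocycle}, the torsor $\beta$ is unramified at the cusps. It extends to $X(n)_K$, and hence to
the smooth model of $X(n)$ at all but finitely many primes of $K$. By Chebotarev's theorem, we may choose one
of these primes, $\mathfrak q$, which is unramified over an odd prime $q$ and whose Frobenius is complex
conjugation. Then $q\equiv-1\bmod n$, and the ring of integers of $K_{\mathfrak q}$ is $\Z_{q^2}$.

Let $x_0$ be a supersingular point modulo $\mathfrak q$, with elliptic curve $E_0$, and let
$\varphi\in\End(E_0)$ be as in Lemma \ref{lifting}. The lift $(x,\varphi)$ has complex multiplication, so it is
defined over a finite extension $L$ of $K$ inside $K_{\mathfrak q}$. Apply \eqref{orthogonality} to the graph
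of $\varphi$ and to the two axes of $W_x$, and restrict to $K_{\mathfrak q}$. We find that the Frobenius element
$$
x_0^*\beta\in H^1(\F_{q^2},M/n)=M/n
$$
is orthogonal to the classes of these three curves. As $\varphi$ varies, those classes generate $M/n$, because
$\End(E_0)\otimes\Z_3$ is the full endomorphism ring of the Tate module. Hence $x_0^*\beta=0$.

So every supersingular point splits completely in the reduction of $\beta$. By Theorem \ref{Ihara}, that
reduction is trivial. By smooth and proper base change, $\beta$ is trivial on $X(n)_{\Qbar}$. This proves
\eqref{continuity}.
\end{proof}

\section{The integral Chow ring of $\mathcal A_g$}\label{final section}

We return to the component $F$ of Proposition \ref{fixed locus}. Only condition (a) of Theorem
\ref{criterion} is left to check.

\begin{proposition}\label{infinite on F}
The group $\CH^2_H(F^\circ)/3$ is infinite.
\end{proposition}

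\begin{proof}
Suppose not. Then $\CH^2_H(F^\circ)/n$ is finite for every $n=3^m$. The map $F^\circ\rightarrow X/G$ is
dominant. So there are a dense open $U\subseteq X/G$ and a locally closed subvariety $U'\subseteq F^\circ$ which
is finite \'etale over $U$, say of degree $d$. Shrinking $U$, we may assume that $G$ acts freely on its inverse
image $X^\circ\subseteq X$.

Let $F_U\subseteq F^\circ$ be the inverse image of $U$. Pullback to $U'$ factors as
$$
\CH^2(U)/n\rightarrow\CH^2_H(F_U)/n\rightarrow\CH^2(U')/n,
$$
and the middle group is finite by excision. Pushing forward to $U$ shows that $d\cdot(\CH^2(U)/n)$ is finite.
On $X^\circ$, the operator $\Nm$ is pushforward to $U$ followed by pullback. So $d\cdot\Nm(\CH^2(X^\circ)/n)$
is finite. By Lemmas \ref{open subsets} and \ref{rigidity}, $d\cdot\Nm(\CH^2(X_{\Qbar})/n)$ is finite as well.
Since $d$ does not depend on $n$, this contradicts Theorem \ref{infinite}.
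\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $Z$, the action of $\Pi$, the component $F$, and the bundles $\mathcal L$ and $\mathcal T$ are all
defined over $\Qbar$. Propositions \ref{fixed locus} and \ref{infinite on F} verify the hypotheses of Theorem
\ref{criterion} over $\C$, with $p=3$ and $m=2$. By Lemma \ref{rigidity}, they hold over $\Qbar$, and then over
$k$. Since
$$
c+m+|\Sigma|\leq(10g-48)+2+6=10g-40,
$$
we obtain the required subgroup of $\CH^i(\mathcal A_{g,k})$ for every $i\geq10g-40$.

An infinite abelian group killed by a power of 3 has infinitely many elements of order three. Finally, if the
ring $\CH(\mathcal A_{g,k})$ were finitely generated, then each of its graded pieces would be a finitely
generated group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{griffiths}]
Let $P\subseteq\CH^i(\mathcal A_g)$ be the subgroup given by Theorem \ref{main}. The group
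$H^{2i}(\mathcal A_g,\Z)$ is finitely generated, so the homologically trivial classes form a subgroup
$P_0\subseteq P$ of finite index. Its image modulo 3 is still infinite. Algebraically trivial classes vanish
modulo 3, so $P_0$ has infinite image in the Griffiths group. That image is killed by a power of 3, and the
theorem follows.
\end{proof}

\begin{note}
For the same $g$ and $i$, excision shows that $\CH^i/3$ is infinite on every smooth toroidal compactification
of the stack $\mathcal A_g$. The zero section shows that all of Theorem \ref{main} holds for every fiber power
of the universal abelian variety.
\end{note}

\end{document}
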